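\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf On local differences of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A set of real numbers $S=\{s_1<\dots<s_n\}$ is called convex if its gaps
$a_u=s_{u+1}-s_u$ form a strictly increasing sequence. Erd\H{o}s conjectured
that every such set satisfies $|S-S|\gg_\eps n^{2-\eps}$. The first
superlinear bound is due to Hegyv\'ari \cite{h}. Elekes, Nathanson and Ruzsa
\cite{enr} obtained the exponent $3/2$, and Schoen and Shkredov \cite{ss}
obtained $8/5$, up to a logarithmic factor. After small improvements by Bloom
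\cite{b} and Cushman \cite{c}, it was shown by Cushman, Demeter and Wu
\cite{cdw} that
\begin{equation}\label{global}
|S-S|\gg_\eps n^{5/3-\eps}\,.
\end{equation}

Bhowmick, Patry and Roche-Newton \cite{bpr} asked how many differences remain
if one subtracts only elements that are close in the ordering. For $1\le k<n$
put
$$D_k(S)=\{s_v-s_u~:~1\le v-u\le k\}\,,\qquad g_k(n)=\min_S|D_k(S)|\,,$$
where $S$ runs over convex sets of size $n$. Thus $g_k(n)$ is the least number
of distinct sums of at most $k$ consecutive terms of an increasing sequence of
$n-1$ positive numbers, and trivially $n-1\le g_k(n)\le kn$. It is proved in
\cite{bpr} that, for large $n$,
$$g_3(n)=n+2\,,\qquad g_4(n)\ge \tfrac54 n-1\,,\qquad g_k(n)\gg k^{3/2}\,.$$
Applying (\ref{global}) to $k+1$ consecutive elements improves the last bound
to $g_k(n)\gg_\eps k^{5/3-\eps}$, which is superlinear only when $k$ exceeds
$n^{3/5}$.

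The authors of \cite{bpr} expected $D_k(S)$ to be large in terms of both $n$
and $k$. The first question is therefore whether $g_k(n)\ge c_kn$ for large
$n$, with constants $c_k\to\infty$. To our knowledge this was open. We show
that the answer is negative: however large $k$ is, $c_k$ cannot exceed $2$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for $k\ge2$ and $0<\delta\le1$,
$$g_k(n)\le(2+\delta)n\qquad\text{whenever}\qquad
\log n\ge C\,\frac{k}{\log k}\,\log\frac2\delta\,.$$
In particular, $g_k(n)\le(2+o(1))n$ if $k=o(\log n\log\log n)$. Moreover, for
every $0<\sigma<1$ there is $C_\sigma$ such that $g_k(n)\ll_\sigma k^\sigma n$
whenever $\log n\ge C_\sigma k^{1-\sigma}\log k$.
\end{theorem}

For larger $k$ the expected growth does occur.

\begin{theorem}\label{thm:lower}
For every $\eps>0$ and all $1\le k<n$ we have
$$g_k(n)\gg_\eps k\,n^{2/3-\eps}\,.$$
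\end{theorem}

This bound is superlinear already for $k\ge n^{1/3+2\eps}$. It is a power of
$n/k$ larger than the previous one, and for $k=n-1$ it coincides with
(\ref{global}).

The sets in Theorem \ref{thm:upper} are built from long runs of gaps in
arithmetic progression, dilated by the elements of a set that is almost
invariant under multiplication by $1,\dots,k$. To prove Theorem
\ref{thm:lower} we count solutions of $d_1+d_2=d_3$ in popular local
differences. Bounding such counts from below through the third energy is a
technique of Schoen and Shkredov \cite{ss}, see also Rudnev and Stevens
\cite{rs}. In \cite{cdw} it was combined with a sixth moment estimate to give
(\ref{global}). What is new here is the localization of both steps. We cut $S$
into windows of length $2k$ and treat all of them together, once by a single
application of the Szemer\'edi--Trotter theorem, and once by observing that
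chords from disjoint windows lie in disjoint sectors of the plane.

Let us add that we do not determine the best constant for fixed $k\ge4$, which
lies between $5/4$ and $2$. Nor do we determine where, between
$k=\log n\log\log n$ and $k=n^{1/3}$, the function $g_k(n)$ ceases to be linear.

\section{Preparations}

We write $[n]=\{1,\dots,n\}$ and $F\cdot[k]=\{m\ell: m\in F,\ \ell\in[k]\}$.
The letter $p$ always denotes a prime. The first two lemmas are needed for
Theorem \ref{thm:upper}.

\begin{lemma}\label{lem:blocks}
For $1\le k<n$ and every finite non-empty set $F$ of positive integers,
$$g_k(n)\le 2n\,\frac{|F\cdot[k]|}{|F|}+3k^2|F|\,.$$
\end{lemma}

\begin{proof}
Put $L=\lceil (n-1)/|F|\rceil$ and $N=L\max F$. For $m\in F$ consider the block
$$B_m=\{m(N+u)~:~u\in[L]\}\,.$$
If $m<m'$ are in $F$, then $m(N+L)\le(m+1)N<m'(N+1)$, so $B_m$ lies entirely
below $B_{m'}$. The union of the blocks thus has $|F|L\ge n-1$ elements. Let
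$a_1<\dots<a_{n-1}$ be the smallest ones, and let $S$ be a convex set with
these gaps. Each element of $D_k(S)$ is the sum of a run of $\ell\le k$
consecutive gaps.

If the run is contained in one block $B_m$, then its sum has the form
$$\sum_{t=0}^{\ell-1}m(N+u+t)=m\ell\cdot\frac{2N+w}{2}\,,\qquad
w=u+(u+\ell-1)\in[2L]\,.$$
This number is determined by $m\ell$ and $w$, so there are at most
$2L\,|F\cdot[k]|$ such sums.

Any other run contains two adjacent gaps from different blocks. There are fewer
than $|F|$ such adjacent pairs, and each lies in at most $\ell-1$ runs of length
$\ell$. Hence there are at most $k^2|F|/2$ of these runs. Since
$L\le n/|F|+1$ and $|F\cdot[k]|\le k|F|$, we conclude that
$$|D_k(S)|\le 2n\,\frac{|F\cdot[k]|}{|F|}+2k|F|+\frac{k^2|F|}{2}\,,$$
and the lemma follows.
\end{proof}

A suitable $F$ can be found among sets of smooth numbers, whose size we
estimate by Rankin's trick \cite{r}.

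\begin{lemma}\label{lem:smooth}
Let $k\ge2$, $\sigma>0$ and $Z=\prod_{p\le k}(1-p^{-\sigma})^{-1}$. For every
positive integer $J$ there is a finite non-empty set $F$ of positive integers
with
$$|F\cdot[k]|\le k^\sigma Z^{1/J}|F|\qquad\text{and}\qquad |F|\le k^{\sigma J}Z\,.$$
\end{lemma}

\begin{proof}
Let $F_j$ consist of the positive integers $m\le k^j$ with no prime factor
greater than $k$. Then $F_0=\{1\}$, $F_j\cdot[k]\subseteq F_{j+1}$ and
$$|F_J|\le\sum_{m\in F_J}(k^J/m)^\sigma\le k^{\sigma J}Z\,.$$
The product of the ratios $|F_{j+1}|/|F_j|$ over $0\le j<J$ equals $|F_J|$, so
one of them is at most $k^\sigma Z^{1/J}$. Take $F=F_j$ for this $j$.
\end{proof}

For the rest of this section fix a convex set $S$ of size $n$ and an integer
$2\le k<n$. Call $(u,v)\in[n]^2$ a \emph{local pair} if $1\le v-u\le k$, and let
$r(d)$ be the number of local pairs with $s_v-s_u=d$. Define the \emph{windows}
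$$W_j=\{jk+1,\dots,(j+2)k\}\cap[n]\,,\qquad 0\le j<M:=\lceil n/k\rceil\le 2n/k\,.$$
Every subset of $[n]$ of diameter at most $k$ is contained in a window, and
windows whose indices have the same parity are pairwise disjoint. Put
$$\delta_{j,j'}(h)=|\{(u,v)\in W_j\times W_{j'}~:~s_v-s_u=h\}|\,.$$
We also fix a strictly convex function $f:\R\to\R$ with $f(u)=s_u$ for
$u\in[n]$. To obtain one, take $c>0$ so small that the sequence $s_u-cu^2$ still
has increasing differences, extend it to a convex piecewise linear function,
and add $cx^2$.

We use the Szemer\'edi--Trotter theorem in the following standard form.

\begin{theorem}[\cite{szt}, \cite{sze}]\label{thm:st}
Let $\mathcal L$ be a finite family of graphs of continuous functions on $\R$,
any two of which meet at most once. For $\tau\ge2$, the number of points lying
on at least $\tau$ members of $\mathcal L$ is
$O(|\mathcal L|^2/\tau^3+|\mathcal L|/\tau)$.
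\end{theorem}

For a single pair of windows the next estimate is the usual bound on rich
differences, as in \cite{ss}. The point is that summing over one of the two
windows costs nothing.

\begin{lemma}\label{lem:rich}
For every $j'$ and every $\tau\ge2$ we have
$$|\{(j,h)~:~\delta_{j,j'}(h)\ge\tau\}|\ll k^3/\tau^3\,.$$
\end{lemma}

\begin{proof}
Since $\delta_{j,j'}(h)\le2k$, we may assume that $\tau\le2k$. For $v\in W_{j'}$
and an integer $\alpha$ with $|\alpha|<2k$, let $l_{\alpha,v}$ be the graph of
$x\mapsto s_v-f(x-\alpha)$. There are at most $8k^2$ such curves. Two of them
with the same $\alpha$ are disjoint. Two with $\alpha\ne\alpha'$ meet at most
once, because $f(x-\alpha)-f(x-\alpha')$ is strictly monotone.

Suppose that $\delta_{j,j'}(h)\ge\tau$, and let $x$ be an integer with
$jk<x\le(j+2)k$. Each solution $(u,v)\in W_j\times W_{j'}$ of $s_v-s_u=h$ gives
a curve $l_{x-u,v}$ through $(x,h)$, and different solutions have different
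$v$. So the pair $(j,h)$ yields $2k$ points lying on at least $\tau$ curves.
A point arises in this way from at most two pairs. By Theorem \ref{thm:st} the
number of pairs is
$$\ll\frac1k\Big(\frac{k^4}{\tau^3}+\frac{k^2}{\tau}\Big)\ll\frac{k^3}{\tau^3}\,.
\qedhere$$
\end{proof}

Let $T$ be the set of triples $(u,v,w)\in[n]^3$ with $u<v<w\le u+k$, and put
$$\pi(u,v,w)=(s_v-s_u,\,s_w-s_v)\,.$$
Since $(n-\ell)/n\ge(k+1-\ell)/(k+1)$, we have
\begin{equation}\label{triples}
|T|=\sum_{\ell=2}^k(\ell-1)(n-\ell)\ge\frac{n}{k+1}\binom{k+1}{3}\ge\frac{nk^2}{12}\,.
\end{equation}
The following local third energy bound says that $\pi$ is nearly injective.

\begin{corollary}\label{cor:energy}
The number of pairs $(t,t')\in T^2$ with $\pi(t)=\pi(t')$ is $O(nk^2\log k)$.
\end{corollary}

\begin{proof}
Let $t=(u,v,w)$ lie in $W_j$ and $t'=(u',v',w')$ in $W_{j'}$. If
$\pi(t)=\pi(t')$, then $s_{u'}-s_u=s_{v'}-s_v=s_{w'}-s_w$. These are three
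distinct representations of one number $h$, all counted by $\delta_{j,j'}(h)$.
Splitting the values of $\delta_{j,j'}(h)$ into dyadic ranges and using Lemma
\ref{lem:rich}, we see that the number of pairs is at most
$$\sum_{j'}\ \sum_{(j,h)\,:\,\delta_{j,j'}(h)\ge3}\delta_{j,j'}(h)^3
\ll Mk^3\log k\ll nk^2\log k\,.\qedhere$$
\end{proof}

Next we quote the main theorem of Cushman, Demeter and Wu.

\begin{theorem}[\cite{cdw}]\label{thm:cdw}
Let $f:\R\to\R$ be strictly convex, let $\gamma(x)=(x,f(x))$, and let
$X\subset\R$ be finite. For every $\eps>0$ the equation
$$\gamma(x_1)+\gamma(x_2)+\gamma(x_3)=\gamma(x_4)+\gamma(x_5)+\gamma(x_6)$$
has $O_\eps(|X|^{3+\eps})$ solutions in $X^6$, where the implied constant
depends only on $\eps$.
\end{theorem}

We shall apply it to each window separately and add up the results by a
standard interpolation argument (compare \cite{tvv}). For integers $a\le b$
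call
$$\Lambda(a,b)=\{(\ell,d)\in\Z^2~:~\ell\ge1,\ a\ell\le d\le b\ell\}$$
a \emph{sector}. Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. For
$\Lambda\subseteq\Z^2$, denote by $\Pi_\Lambda$ the operator on $L^2(\T^2)$
which keeps the Fourier coefficients in $\Lambda$ and deletes the others.

\begin{lemma}\label{lem:sectors}
Let $\Lambda_1,\dots,\Lambda_m$ be pairwise disjoint sectors and let
$\psi_1,\dots,\psi_m\in L^3(\T^2)$. Then for every $\eps>0$,
$$\Big\|\sum_{j=1}^m\Pi_{\Lambda_j}\psi_j\Big\|_3^3\ll_\eps
m^{1+\eps}\sum_{j=1}^m\|\psi_j\|_3^3\,.$$
\end{lemma}

\begin{proof}
Let $3<q<\infty$. By the theorem of M.~Riesz \cite{z} and Fubini's theorem, the
projection onto the half-plane $\{(\ell,d):\ell\ge0\}$ has finite norm $R_q$ on
$L^q(\T^2)$. Each of the half-planes
$$\{\ell\ge1\}\,,\qquad\{d-a\ell\ge0\}\,,\qquad\{b\ell-d\ge0\}$$
is the image of that one under an affine automorphism of $\Z^2$. Such an
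automorphism corresponds to a measure-preserving change of variables on $\T^2$
and multiplication by a character, so these three projections also have norm
$R_q$. Hence the projection onto any sector has norm at most $R_q^3$.

View $(\psi_j)\mapsto\sum_j\Pi_{\Lambda_j}\psi_j$ as an operator from functions
on $\T^2\times[m]$, with counting measure on $[m]$, to functions on $\T^2$. As
the sectors are disjoint, its $L^2\to L^2$ norm is at most $1$. By the triangle
inequality and H\"older's inequality, its $L^q\to L^q$ norm is at most
$R_q^3m^{1-1/q}$. We have $\frac13=\frac{1-\lambda}{2}+\frac{\lambda}{q}$ for
$\lambda=\frac{q}{3(q-2)}$. By the Riesz--Thorin theorem \cite{z}, the cube of
the $L^3\to L^3$ norm is therefore
$$\ll_q m^{3\lambda(1-1/q)}=m^{1+1/(q-2)}\,.$$
It remains to take $q$ large.
\end{proof}

\begin{lemma}\label{lem:schur}
If $S\subset\Z$, then for every $\eps>0$,
$$\sum_{d_1,d_2}r(d_1)\,r(d_2)\,r(d_1+d_2)\ll_\eps n^{2+\eps}k^2\,.$$
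\end{lemma}

\begin{proof}
We ignore a window with only one element, since it contains no local pair. With
$\gamma(u)=(u,s_u)\in\Z^2$, define for $\theta=(\theta_1,\theta_2)\in\T^2$
$$\varphi_j(\theta)=\sum_{u\in W_j}e(\gamma(u)\cdot\theta)\,,\qquad
\Phi_j(\theta)=\sum_{u,v\in W_j,\ u<v}e\big((\gamma(v)-\gamma(u))\cdot\theta\big)\,.$$
By orthogonality and Theorem \ref{thm:cdw} we have
$\|\varphi_j\|_6^6\ll_\eps k^{3+\eps}$.

Write $W_j=\{\alpha,\dots,\beta\}$ and put
$\Lambda_j=\Lambda(a_\alpha,a_{\beta-1})$. If $u<v$ are in $W_j$, then
$s_v-s_u$ is a sum of $v-u$ gaps, each between $a_\alpha$ and $a_{\beta-1}$.
Thus $\gamma(v)-\gamma(u)\in\Lambda_j$. All other frequencies of
$|\varphi_j|^2$ have non-positive first coordinate, so
$$\Phi_j=\Pi_{\Lambda_j}\big(|\varphi_j|^2\big)\,.$$
The gaps are strictly increasing, and hence disjoint windows have disjoint
sectors. Put $\Phi=\sum_j\Phi_j$. Applying Lemma \ref{lem:sectors} separately
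to even and to odd $j$, we get
\begin{equation}\label{cube}
\|\Phi\|_3^3\ll_\eps M^{1+\eps}\sum_j\|\varphi_j\|_6^6
\ll_\eps M^{2+\eps}k^{3+\eps}\ll_\eps n^{2+\eps}k\,.
\end{equation}

The sum in the lemma counts triples of local pairs $(u_1,v_1)$, $(u_2,v_2)$,
$(u_3,v_3)$ with
$$(s_{v_1}-s_{u_1})+(s_{v_2}-s_{u_2})=s_{v_3}-s_{u_3}\,.$$
The integer $b=(v_1-u_1)+(v_2-u_2)-(v_3-u_3)$ lies between $2-k$ and $2k-1$, so
it takes fewer than $3k$ values. Every local pair gives a term of $\Phi$, and
all terms have positive coefficients. Therefore the number of triples with a
given $b$ is at most
$$\int_{\T^2}\Phi(\theta)^2\,\overline{\Phi(\theta)}\,e(-b\theta_1)\,d\theta
\le\|\Phi\|_3^3\,.$$
Summing over $b$ and using (\ref{cube}) gives the result.
\end{proof}

\section{The proof of Theorem \ref{thm:upper}}

Put $t=\delta/10$ and $\sigma=t/\log k$, so that $k^\sigma=e^t$, and let $Z$ be
as in Lemma \ref{lem:smooth}. For $p\le k$ we have
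$$\frac1{1-p^{-\sigma}}=1+\frac1{p^\sigma-1}\le1+\frac1{\sigma\log p}
\le\Big(1+\frac1t\Big)\frac{\log k}{\log p}\,.$$
The ratio $\log k/\log p$ is at most $2$ for $p\ge\sqrt k$, and it is
$O(\log k)$ for the remaining primes, of which there are at most $\sqrt k$.
There are $O(k/\log k)$ primes up to $k$ by Chebyshev's estimate, so
\begin{equation}\label{zeta}
\log Z\ll\frac{k}{\log k}\,\log\frac2\delta\,.
\end{equation}

Apply Lemma \ref{lem:smooth} with $J=\lceil(\log Z)/t\rceil$. The resulting set
$F$ satisfies
$$\frac{|F\cdot[k]|}{|F|}\le e^{2t}\le1+\frac\delta4\,,\qquad
|F|\le e^{tJ}Z\le2Z^2\,.$$
Hence, by Lemma \ref{lem:blocks},
$$g_k(n)\le\Big(2+\frac\delta2\Big)n+6k^2Z^2\,.$$
The right-hand side is at most $(2+\delta)n$ once $n\ge12k^2Z^2/\delta$. By
(\ref{zeta}), this follows from the hypothesis of the theorem if $C$ is large
enough. If $k=o(\log n\log\log n)$, then $k/\log k=o(\log n)$, so the hypothesis
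holds for every fixed $\delta$ and all large $n$.

For the last assertion fix $0<\sigma<1$. In this case
$$\log Z\ll_\sigma\sum_{p\le k}p^{-\sigma}\ll_\sigma k^{1-\sigma}\,.$$
Lemma \ref{lem:smooth} with $J=\lceil k^{1-\sigma}\rceil$ gives a set $F$ with
$$|F\cdot[k]|\ll_\sigma k^\sigma|F|\,,\qquad
\log|F|\ll_\sigma k^{1-\sigma}\log k\,.$$
If $C_\sigma$ is large enough, then $3k^2|F|\le n$, and Lemma \ref{lem:blocks}
yields $g_k(n)\ll_\sigma k^\sigma n$. \hfill$\Box$

\section{The proof of Theorem \ref{thm:lower}}

Since $g_1(n)=n-1$, we assume that $k\ge2$. Let $S$ be a convex set of size $n$.

We may suppose that $S\subset\Z$. Indeed, consider the vectors $x\in\R^n$ such
that $x_v-x_u=x_{v'}-x_{u'}$ whenever $s_v-s_u=s_{v'}-s_{u'}$. They form a
subspace defined over the rationals, so rational vectors are dense in it. The
conditions $0<x_2-x_1<\dots<x_n-x_{n-1}$ are open and hold at
$(s_1,\dots,s_n)$, so they also hold at some rational vector of this subspace.
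Clearing denominators, we obtain a convex set $S'$ of $n$ integers with
$|D_k(S')|\le|D_k(S)|$.

Put $D=D_k(S)$ and
$$\tau=\frac{|T|}{6k|D|}\,,\qquad P=\{d\in D~:~r(d)\ge\tau\}\,.$$
By (\ref{triples}) we have $\tau\gg nk/|D|$. At most $\tau|D|$ local pairs have
their difference outside $P$. A local pair occurs in at most $k$ triples
$(u,v,w)\in T$ in each of the three roles $(u,v)$, $(v,w)$ and $(u,w)$. Let
$T'$ be the set of triples in $T$ for which $s_v-s_u$, $s_w-s_v$ and $s_w-s_u$
all belong to $P$. Then
$$|T'|\ge|T|-3k\tau|D|=|T|/2\,.$$
The Cauchy--Schwarz inequality, Corollary \ref{cor:energy} and (\ref{triples})
now give
$$|\pi(T')|\gg\frac{|T'|^2}{nk^2\log k}\gg\frac{nk^2}{\log k}\,.$$

If $(d_1,d_2)\in\pi(T')$, then $d_1$, $d_2$ and $d_1+d_2$ lie in $P$. Comparing
with Lemma \ref{lem:schur}, we find that
$$\frac{n^4k^5}{|D|^3\log k}\ll\tau^3|\pi(T')|
\le\sum_{d_1,d_2}r(d_1)\,r(d_2)\,r(d_1+d_2)\ll_\eps n^{2+\eps}k^2\,.$$
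Consequently $|D|^3\gg_\eps k^3n^{2-\eps}/\log n$, and so
$$|D|\gg_\eps k\,n^{2/3-\eps}\,. \eqno\Box$$

\end{document}
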